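\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\subsectionnotoc}[1]{\par\medskip\noindent{\bfseries #1.}\hspace{.5em}}

\title[Boundedness of Polarized Calabi--Yau Fibrations via Determinants]
{A Determinantal Proof of the Boundedness of Polarized Calabi--Yau Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
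We give a short proof of Zhu's boundedness theorem for polarized log Calabi--Yau
fibrations. No moduli space is used. We normalize the polarization by the
determinant of its direct image, and two estimates for the sections of the
normalized divisor produce a bounded birational model that remembers the
polarization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\paragraph{Convention.} All varieties are defined over $\C$.

This paper concerns the question, raised by Birkar and Hacon, of bounding a log
Calabi--Yau fibration in terms of its base and its general fiber. For the
fibrations defined below, Jiang, Jiao and M.~Zhu obtained boundedness in
codimension one, and full boundedness when the general fiber has irregularity zero
\cite[Theorems~1.4 and~1.7]{JJZ}. H.~Zhu then proved full boundedness in
general \cite{Zhu}. We give a simpler proof of that result.

\begin{defn}
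Fix $d\in\mathbb N$, $v,r,\varepsilon\in\Q^{>0}$ and a finite set
$\Phi\subset[0,1]\cap\Q$. A \emph{weak $(d,\Phi,v,r,\varepsilon)$-polarized log
Calabi--Yau fibration} $f:(X,B),A\to(Z,H)$ is given by
\begin{itemize}
\item a $d$-dimensional projective $\varepsilon$-lc pair $(X,B)$ with coefficients
in $\Phi$;
\item a contraction $f:X\to Z$ with $K_X+B\sim_\Q f^*N$, where $N$ is $\Q$-Cartier;
\item an $f$-ample integral divisor $A$ whose volume on a general fiber is at
most $v$;
\item a very ample divisor $H\geq0$ with $H^{\dim Z}\leq r$ and $H-N$
pseudo-effective.
\end{itemize}
\end{defn}

\begin{thm}[Main theorem]\label{main}
As $f:(X,B),A\to(Z,H)$ runs through all weak $(d,\Phi,v,r,\varepsilon)$-polarized
log Calabi--Yau fibrations, the couples
\[
\bigl(X,\Supp(B+f^*H)\bigr)
\]
are log bounded.
\end{thm}

Both \cite{JJZ} and \cite{Zhu} proceed by bounding a map from $Z$ to a moduli space
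of fibers. In \cite{Zhu} this requires boundedness over curves, a compactifiable
moduli stack of polarized pairs, and the extension and boundedness theorems of
Kov\'acs and Lieblich for maps to stacks. We replace all of this by the study of one
divisor. Over a big open subset of $Z$, and for a uniform integer $l$, put
\[
L=lA-\frac{1}{\operatorname{rank}E}\,f^*\det E,\qquad E=f_*\O_X(lA).
\]
Twisting $A$ by a divisor from $Z$ does not change the class of $L$. We show that
a uniform multiple of $L$, suitably twisted, has enough sections to embed the
generic fiber (Proposition~\ref{lower}). We also show that $L+cf^*H$ has bounded
volume for each fixed $c$ (Proposition~\ref{upper}). Both statements rest on the
global generation theorem of Popa and Schnell.

These estimates give a bounded birational model of $X$ whose hyperplane class is a
multiple of $A$ up to vertical divisors. We then recover $X$ as a fiber of one of
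finitely many ample models of a log smooth family. Boundedness in codimension one
is not needed as an intermediate step.

The one boundedness theorem for Calabi--Yau pairs that we import is Birkar's, which
is the case where $Z$ is a point. We use it in the following standard form.

\begin{thm}[Bounded fibers]\label{fibers}
Fix $n$, $w$, $\varepsilon$ and $\Phi$. There are $l\in\ZZ^{>0}$ and
$\tau\in\Q^{>0}$ with the following property. Let $(F,B_F)$ be a projective
$\varepsilon$-lc pair of dimension at most $n$, with coefficients in $\Phi$ and
$K_F+B_F\sim_\Q0$. Let $P$ be an ample integral divisor with $\vol(P)\leq w$. Then
$(F,\Supp B_F)$ lies in a fixed log bounded family, $lP$ is very ample, and
$(F,B_F+\tau\Theta)$ is lc whenever $0\leq\Theta\sim_\Q P$.
\end{thm}

\begin{proof}
The first assertion is \cite[Corollary~1.6]{Bir}. In a bounded family of varieties
of klt type, $\Q$-Cartier Weil divisors have bounded Cartier index
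\cite[Theorem~1.2]{HJ}. So $l$ exists by effective very ampleness
\cite[Theorem~1.1 and Lemma~1.2]{Kol}.

Let $e=\dim F$, which we may assume is positive. Adjunction to a curve section gives
$B_F\cdot(lP)^{e-1}=-K_F\cdot(lP)^{e-1}\leq(e+1)(lP)^e$, so $F$ and $\Supp B_F$ have
bounded degree with respect to $lP$. Resolving in families, we find a log resolution
$\nu:F'\to F$ and a very ample $P'$ with $\nu^*P\cdot P'^{\,e-1}\leq c$ for a fixed
integer $c$. Then $\nu^*\Theta$ has multiplicity at most $c$ at every point, so
$(F',\frac1c\nu^*\Theta)$ is lc. The crepant pullback of $B_F$ is at most
$(1-\varepsilon)\Sigma$ for a reduced snc divisor $\Sigma$. By convexity,
$\tau=\varepsilon/c$ works.
\end{proof}

\subsectionnotoc{Attribution}
The normalization of $A$, and the use of a determinant on a fiber product, are ideas
of Viehweg and Esnault--Viehweg; see \cite{EV} and \cite[Chapter~6]{Vie}.
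Lemma~\ref{curve} is a nef threshold estimate of the kind found in \cite{CP,HHa}.
Passing from volumes to log birational boundedness is the method of \cite{HMX13}.
The plan of bounding vertical divisors and then using finiteness of ample models
comes from \cite[\S5]{JJZ} and is also followed in \cite{Zhu}. The new point is that
Viehweg's construction can take the place of the moduli theory. No result of
\cite{JJZ} or \cite{Zhu} is used.

\subsectionnotoc{Disclosure of AI Use}
This paper was written by an AI model, Claude.

\section{Preliminary Results}

\subsection{Notation and conventions}\label{conv}
Our terminology for pairs and their models is that of \cite{KM98,BCHM}.
\begin{enumerate}
\item \emph{Integral} divisors are Weil divisors that are $\Q$-Cartier. A divisor is
\emph{vertical} if its support does not dominate the base. The generic point of $Z$
is $\eta$. A constant is \emph{uniform} if it depends only on
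$d,\Phi,v,r,\varepsilon$.

\item A set of couples $(X,S)$ is \emph{log bounded} if each $X$ has a projective
embedding in which $X$ and $S$ have bounded degree. Equivalently, the couples occur
among the fibers of a projective family over a base of finite type.

\item We write $D\preceq D'$ if $D'-D$ is $\Q$-linearly equivalent to an effective
$\Q$-divisor. If $\phi=q\circ p^{-1}$ is a birational map, with $p$ and $q$ the maps
from a common resolution, then $\phi^*=p_*q^*$.

\item Let $M$ be free and big on a projective variety $Y$ of dimension $e$. Then
$h^0(M)\leq M^e+e$. If $Y$ is normal, then also $-K_Y\preceq(e+1)M$. Indeed, on a
resolution, $h^0(K+jM)$ for $j\geq1$ is a nonzero polynomial in $j$ of degree $e$, by
Kawamata--Viehweg vanishing.

\item Suppose that the members of a collection are attached to closed points of a
scheme $T$ of finite type. To bound the collection we may, by Noetherian induction,
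assume that $T$ is a smooth variety in which these points are dense. We may also
replace $T$ by any variety \'etale over it, discarding the members outside the image.
We call this \emph{shrinking} $T$.
\end{enumerate}

\subsection{Generation of direct images}

\begin{lem}[Generic generation]\label{gen}
Let $Z$ be a projective variety of dimension $m$ with a very ample divisor $H$. Let
$g:Y\to Z^\circ$ be a projective morphism from a normal variety onto a dense open
subset of $Z$. Let $(Y,\Delta)$ be a pair that is lc over $\eta$, and let $k\geq1$ be
an integer such that $k\Delta$ has integer coefficients. Then
\[
H^0\bigl(Y,k(K_Y+\Delta+(m+1)g^*H)\bigr)
\quad\text{spans}\quad
H^0\bigl(Y_\eta,k(K_Y+\Delta)\bigr)
\quad\text{over }\C(Z).
\]
\end{lem}

\begin{proof}
We use the following theorem of Popa and Schnell \cite[Variant~1.6]{PS}. If
$(Y',\Delta')$ is a projective lc pair, $k(K_{Y'}+\Delta')$ is Cartier, and
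$g':Y'\to Z$ is a morphism, then the sheaf
$g'_*\O_{Y'}(k(K_{Y'}+\Delta'))\otimes\O_Z(k(m+1)H)$ is globally generated.

Take for $Y'$ a log resolution of a compactification of $(Y,\Delta)$ over $Z$. Let
$\Delta'$ be the horizontal part of the sum of the strict transform of $\Delta$ and
the reduced exceptional divisor. Since $(Y,\Delta)$ is lc over $\eta$, the pair
$(Y',\Delta')$ is lc and the generic stalk of the above sheaf is
$H^0(Y_\eta,k(K_Y+\Delta))$. The pushforward of $\Delta'$ to $Y$ is at most $\Delta$,
so global sections of the sheaf give sections of $k(K_Y+\Delta+(m+1)g^*H)$.
\end{proof}

\subsection{Weil divisors on the base}
The next lemma is needed because $Z$ may fail to be $\Q$-factorial. A similar
statement opens \cite[\S5]{JJZ}, and the Hodge-theoretic argument goes back to
\cite[\S12]{KM92}.

\begin{lem}\label{class}
Let $\mc Z\to T$ be a flat projective family of normal varieties with rational
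singularities. After shrinking $T$, there is an open set $\mc U\subset\mc Z$ meeting
every fiber, with the following property. For each closed point $t$, every Weil
divisor on $\mc U_t$ is $\Q$-linearly equivalent to the restriction of a
$\Q$-Cartier $\Q$-divisor on $\mc Z_t$.
\end{lem}

\begin{proof}
Let $\mu:\mc Z'\to\mc Z$ be a resolution. After shrinking $T$, it resolves every
fiber, and the spaces
\[
Q_t=H^2(\mc Z'_t,\Q)/\mu^*H^2(\mc Z_t,\Q)
\]
form a local system. We claim that $c_1$ induces an isomorphism
\[
\operatorname{Pic}(\mc Z'_t)_\Q/\mu^*\operatorname{Pic}(\mc Z_t)_\Q\simeq Q_t.
\]
Injectivity follows by comparing exponential sequences, since
$H^i(\O_{\mc Z_t})=H^i(\O_{\mc Z'_t})$ for $i=1,2$. For surjectivity, recall that
rational singularities are Du Bois \cite{Kov}, so
$H^2(\mc Z_t,\C)\to H^2(\O_{\mc Z_t})=H^2(\O_{\mc Z'_t})$ is onto. Hence the quotient
Hodge structure $Q_t$ has type $(1,1)$. A polarization splits it off
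$H^2(\mc Z'_t,\Q)$, and the Lefschetz $(1,1)$ theorem proves the claim.

Now spread out generators of the N\'eron--Severi group of the geometric generic fiber
of $\mc Z'\to T$. After shrinking $T$, this gives finitely many divisors on $\mc Z'$,
containing no fiber, that generate the N\'eron--Severi group of a very general fiber.
Their classes are global sections of the local system which span one $Q_t$, and
therefore span every $Q_t$. Let $\mc U$ be the complement of the images of these
divisors and of the exceptional locus of $\mu$.
\end{proof}

\subsection{Good minimal models and ample models}
In this subsection $W\to Z$ is a surjective projective morphism of normal
quasi-projective varieties, and boundaries may have real coefficients.

\begin{thm}\label{gmm}
A klt pair $(W,\Delta)$ has a good minimal model over $Z$ in each of the following
cases.
\begin{enumerate}
\item $K_W+\Delta$ is big over $Z$ \cite[Theorem~1.2]{BCHM}.
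\item $\Delta$ is rational, $Z$ is smooth, $(W,\Delta)$ is log smooth over $Z$, and
one closed fiber has a good minimal model \cite[Theorem~1.2]{HMX18}.
\item $(W,\Delta)$ has a good minimal model over a dense open subset of $Z$
\textup{(}\cite[Theorem~1.1]{HX}, and \cite[Theorem~1.2]{Has} for real
coefficients\textup{)}.
\end{enumerate}
\end{thm}

The following lemma is known, even for lc pairs \cite[\S5]{MZ}. We include a proof,
modeled on \cite[Lemma~7.1]{BCHM}.

\begin{lem}[Finiteness of ample models]\label{finite}
Let $W$ be $\Q$-factorial, and let $\mc P$ be a compact polytope of boundaries
$\Delta$ such that each $(W,\Delta)$ is klt and has a good minimal model over $Z$.
Then these pairs have only finitely many ample models over $Z$.
\end{lem}

\begin{proof}
We induct on $\dim\mc P$. By compactness it suffices to work near a point
$\Delta_0\in\mc P$. For $\Delta\in\mc P$ put $\Delta_s=(1-s)\Delta_0+s\Delta$. We
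will show that, after replacing $\mc P$ by a smaller polytopal neighborhood of
$\Delta_0$, there is $s_0\in(0,1)$ such that for each $\Delta$ the ample model of
$K_W+\Delta_s$ is independent of $s\in(0,s_0)$. This suffices, since the points
$\Delta_{s_0/2}$ with $\Delta\in\partial\mc P$ form finitely many polytopes of
smaller dimension.

Let $W\dashrightarrow W'$ be a $\Q$-factorial good minimal model of $(W,\Delta_0)$.
This map is $(K_W+\Delta)$-negative for $\Delta$ near $\Delta_0$. It therefore
preserves ample models and the existence of good minimal models
\cite[Lemma~2.15]{Has}, so we may assume $W=W'$. Write
$K_W+\Delta_0\sim_{\R,Z}h^*P$, with $h:W\to Z'$ and $P$ ample over $Z$. Then
\[
K_W+\Delta_s\sim_{\R,Z}s\Bigl(K_W+\Delta+\frac{1-s}{s}h^*P\Bigr).
\]
Choose $s_0$ so that $\frac{1-s_0}{s_0}P$ has degree greater than $2\dim W$ on every
curve contracted over $Z$. Some $(K_W+\Delta_{s_0})$-MMP over $Z$ ends with a good
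minimal model \cite[Theorem~1.7]{HHu}. Its steps are $(K_W+\Delta)$-negative, so by
the bound on lengths of extremal rays they are all over $Z'$. Hence it is also an MMP
for $K_W+\Delta_s$ when $0<s<s_0$. On its output, $K+\Delta_s$ is a positive
combination of the relatively semi-ample divisors $K+\Delta_{s_0}$ and $K+\Delta_0$.
The curves it contracts therefore do not depend on $s$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The normalized polarization}
Let $f:(X,B),A\to(Z,H)$ be as in Theorem~\ref{main}. Put $m=\dim Z$ and $n=d-m$, and
let $F$ be a general fiber. We may assume $v\geq1$ and $\varepsilon<1$, and by
Theorem~\ref{fibers} also $m\geq1$.

Theorem~\ref{fibers} gives a uniform $l$ such that $lA_F$ is very ample. Then $lA$ is
Cartier over a dense open subset of $Z$. The sheaf $E=f_*\O_X(lA)$ has rank
$\rho\leq l^nv+n$, so we may treat $\rho$ as fixed. The product
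$(F^\rho,\sum p_i^*B_F)$, where the $p_i$ are the projections, is again an
$\varepsilon$-lc Calabi--Yau pair. So Theorem~\ref{fibers} gives a uniform
$\tau\in\Q^{>0}$ such that
\begin{equation}\label{lct}
\begin{aligned}
(F,B_F+\tau\Theta)&\text{ is lc for all }0\leq\Theta\sim_\Q lA_F,\\
\bigl(F^\rho,{\textstyle\sum} p_i^*B_F+\tau\Theta\bigr)&\text{ is lc for all }
0\leq\Theta\sim_\Q{\textstyle\sum} p_i^*lA_F.
\end{aligned}
\end{equation}

Choose a smooth open set $Z^\circ\subset Z$, with complement of codimension at least
two, over which $f$ is flat and $E$ is locally free. Let $D$ be a divisor on $Z^\circ$
with $\O(D)\simeq\det E$. On $X^\circ=f^{-1}(Z^\circ)$ define
\[
L=lA-\frac1\rho f^*D.
\]
Since $2H-N$ is big, we have $K_X+B\preceq2f^*H$.

Finally, fix a uniform integer $k>0$ with $k\Phi\subset\ZZ$ and $k\tau\in\rho\ZZ$.
Then
\[
M_0=k(K_X+B+\tau L)
\]
is an integral divisor on $X^\circ$, and $M_0|_F$ is ample of bounded volume. By
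Theorem~\ref{fibers} we may replace $k$ by a uniform multiple so that $M_0$ is very
ample on $F$, and hence on $X_\eta$.

\subsection{Sections from a determinant}

\begin{prop}\label{lower}
Put $Q=k\bigl((m+1)H-(\rho-1)K_Z\bigr)$ and $M_1=\rho M_0+f^*Q$ over $Z^\circ$. Then
the sections in $H^0(X^\circ,M_1)$ have no base point on $X_\eta$ and embed $X_\eta$.
Moreover,
\[
M_1\preceq k\rho\bigl(\tau L+(m+3)f^*H\bigr).
\]
\end{prop}

\begin{proof}
The inequality follows from $K_X+B\preceq2f^*H$ and $-K_Z\preceq(m+1)H$.

\medskip\noindent\emph{Step 1: the fiber product.}
Let $Y_0$ be the $\rho$-fold fiber product of $X^\circ$ over $Z^\circ$. It is flat
over $Z^\circ$ with normal integral generic fiber, so it is integral. Let $Y$ be its
normalization, with maps $p_i:Y\to X^\circ$ and $g:Y\to Z^\circ$. The $p_i$ are
equidimensional, so Weil divisors can be pulled back along them.

Remove from $Y_0$ the preimages of $\operatorname{Sing}X$, which have codimension at
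least two. What remains is the preimage of the small diagonal of $(Z^\circ)^\rho$
under a flat morphism of smooth varieties. It is therefore a local complete
intersection, with dualizing sheaf
$\bigotimes p_i^*\omega_X\otimes g^*\omega_Z^{1-\rho}$. Hence
\[
K_Y+R\sim\sum p_i^*K_X-(\rho-1)g^*K_Z,
\]
where the conductor $R$ is effective and vertical.

\medskip\noindent\emph{Step 2: the determinant.}
For a local basis $s_1,\dots,s_\rho$ of $E$, the determinant $\det(p_i^*s_j)$ is a
section of $\sum p_i^*lA$. It is nonzero because the $s_j$ are linearly independent
on $X_\eta$. A change of basis multiplies it by the determinant of the transition
matrix. These local sections therefore define an effective divisor
\[
\Theta\sim\sum p_i^*lA-g^*D=\sum p_i^*L
\]
on $Y$. Put $\Delta=R+\sum p_i^*B+\tau\Theta$. Then $k\Delta$ has integer
coefficients, and
\[
k\bigl(K_Y+\Delta+(m+1)g^*H\bigr)\sim\Lambda:=\sum p_i^*M_0+g^*Q.
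\]
In particular $K_Y+\Delta$ is $\Q$-Cartier. By \eqref{lct}, $(Y,\Delta)$ is lc over
$\eta$. By Lemma~\ref{gen}, the $\C(Z)$-span of $H^0(Y,\Lambda)$ contains all
products $p_1^*u_1\cdots p_\rho^*u_\rho$ with $u_i\in H^0(X_\eta,M_0)$.

\medskip\noindent\emph{Step 3: restriction to the diagonal.}
The diagonal $X^\circ\to Y_0$ meets the normal locus of $Y_0$, and $X^\circ$ is
normal. So the diagonal lifts to $\sigma:X^\circ\to Y$. The divisor $\Lambda$ is
$\Q$-Cartier, its support does not contain $\sigma(X^\circ)$, and
$\sigma^*\Lambda=M_1$. If a rational function $u$ satisfies
$\operatorname{div}u+\Lambda\geq0$, then $\sigma^*u$ is defined, and it is either
zero or satisfies $\operatorname{div}\sigma^*u+M_1\geq0$. Thus $\sigma^*$ maps
$H^0(Y,\Lambda)$ to $H^0(X^\circ,M_1)$. By Step~2, the $\C(Z)$-span of the latter
contains all products $u_1\cdots u_\rho$. Since $M_0$ is very ample on $X_\eta$,
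these products have no common zero there and embed $X_\eta$.
\end{proof}

\subsection{Bounding the volume}
Let $C\subset Z^\circ$ be the intersection of $m-1$ general members of $|H|$, and put
$X_C=f^{-1}(C)$. A subscript $C$ denotes restriction to $X_C$ or to $C$. By Bertini's
theorem and adjunction, $C$ is a smooth projective curve, $(X_C,B_C)$ is klt, and
\[
K_{X_C}+B_C\equiv\kappa F,\qquad\kappa=(N+(m-1)H)\cdot H^{m-1}\leq mr.
\]
Kawamata--Viehweg vanishing gives $R^1f_*\O(lA)=0$ on $X$ and over each intermediate
linear section of $Z$. Hence $E_C=f_*\O_{X_C}(lA_C)$.

\begin{lem}\label{curve}
Let $G$ be a $\Q$-divisor on $C$ with $f^*G\preceq L_C$. Then
\[
\deg G\leq\lambda:=mr+2+(m+2)r/\tau.
\]
\end{lem}

\begin{proof}
Take $0\leq\Theta\sim_\Q L_C-f^*G$. By \eqref{lct}, $(X_C,B_C+\tau\Theta)$ is lc over
the generic point of $C$. Consider
\[
K_{X_C}+B_C+\tau\Theta+2f^*H_C\equiv\tau(L_C-sF),
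\qquad s=\deg G-\frac{\kappa+2H^m}{\tau}.
\]
This divisor is ample over $C$, and by Lemma~\ref{gen} a multiple of it has vertical
base locus. So it is nef. It remains to show that $s\leq\kappa+2$.

Suppose that $s>\kappa+2$. Put $\mu=\deg(E_C)/\rho$ and $q=\lfloor\mu\rfloor+2$, and
let $z=f(F)$. Then
\[
lA_C-qF-(K_{X_C}+B_C)\equiv L_C-(q-\mu+\kappa)F.
\]
This class is ample, because $q-\mu+\kappa<s$ and $L_C-sF$ is nef and ample over $C$.
Kawamata--Viehweg vanishing gives $H^1(X_C,lA_C-qF)=0$, and so $H^1(C,E_C(-qz))=0$.
But Riemann--Roch gives $\chi(E_C(-qz))\leq\rho(\mu-q+1)<0$, a contradiction.
\end{proof}

\begin{prop}\label{upper}
For $c\in\Q^{\geq0}$ and every sufficiently divisible $j>0$,
\[
h^0\bigl(X^\circ,j(L+cf^*H)\bigr)\leq
\bigl(j(\lambda+cr)+1\bigr)^m\,\bigl(j^nl^nv+n\bigr).
\]
\end{prop}

\begin{proof}
Fix a general point $z\in Z^\circ$, with ideal $\mathfrak m_z$ and fiber $F$. Since
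$z$ is general, Lemma~\ref{curve} applies to a general curve section $C$ through $z$,
and these curves cover a dense subset of $Z$. Let $u$ be a nonzero section of
$j(L+cf^*H)$ that vanishes modulo $\mathfrak m_z^a$. Its restriction to some such
$X_C$ is nonzero and vanishes along $aF$. Lemma~\ref{curve}, applied to
$G=\frac aj z-cH_C$, gives $a\leq j(\lambda+cr)$.

Thus a section is determined by its restriction to the subscheme defined by
$\mathfrak m_z^b\O_X$, where $b=\lfloor j(\lambda+cr)\rfloor+1$. By flatness, our
line bundle on that subscheme has a filtration with
$\dim_\C\O_Z/\mathfrak m_z^b\leq b^m$ quotients, each isomorphic to $\O_F(jlA_F)$.
Finally, $h^0(F,jlA_F)\leq j^nl^nv+n$.
\end{proof}

\subsection{From a birational model to boundedness}
Put $S=\Supp(B+f^*H)$.

\begin{thm}\label{birational}
There are a resolution $\pi:X'\to X$ and a free divisor $M$ on $X'$ such that
\begin{enumerate}
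\item $|M|$ defines a birational morphism, and $M-\pi^*f^*H$ is free;
\item $\pi_*M+V\sim_\Q bA$ for some $b\in\Q^{>0}$ and some vertical $\Q$-divisor $V$;
\item $M^d$ and $S'\cdot M^{d-1}$ are uniformly bounded, where $S'$ is the sum of the
strict transform of $S$ and the reduced exceptional divisor of $\pi$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{lower}, finitely many sections of $M_1$ are free on $X_\eta$ and
embed it. Choose $\pi$ so that they define a morphism $h$ from $X'$ to a projective
space, and put $M=h^*\O(1)+\pi^*f^*H$. Then (1) holds. So does (2), since
$\pi_*M\sim M_1\sim_\Q k\rho\tau lA$ on $X_\eta$. Moreover, on $X^\circ$,
\begin{equation}\label{Mbound}
f^*H\preceq\pi_*M\preceq M_1+f^*H\preceq k\rho\bigl(\tau L+(m+4)f^*H\bigr).
\end{equation}
Sections on $X'$ push forward injectively to sections on $X^\circ$. So
Proposition~\ref{upper} bounds the volume of every divisor on $X'$ whose pushforward
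is $\preceq$ a uniform multiple of $\pi_*M$. In particular, $M^d$ is bounded.

For a free divisor $M$ defining a birational morphism and a reduced divisor $S'$,
\cite[Lemma~3.2]{HMX13} states that
\[
S'\cdot\bigl((4d+2)M\bigr)^{d-1}\leq2^d\vol\bigl(K_{X'}+S'+(4d+2)M\bigr).
\]
Let $\delta$ be the least positive element of $\Phi\cup\{1\}$. We have
$K_X\leq K_X+B\preceq2\pi_*M$ and $-K_X\preceq(d+1)\pi_*M$, so
$B\preceq(d+3)\pi_*M$. Therefore
\[
K_X+S\leq K_X+\frac1\delta B+f^*H\preceq\Bigl(3+\frac{d+3}{\delta}\Bigr)\pi_*M.
\]
Hence the volume above is bounded, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We call the fibrations in the theorem \emph{members}, and argue by Noetherian
induction as in \S\ref{conv}(5).

\medskip\noindent\emph{Step 1: a log smooth family.}
In Theorem~\ref{birational}, the systems $|M|$ and $|H|$ define a morphism
$X'\to\PP^e\times\PP^e$, with $e$ uniform, which is birational onto its image $Y$.
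Let $S_Y$ be the divisorial part of the image of $S'$. By
Theorem~\ref{birational}(1) and~(3), $Y$ and $S_Y$ have bounded degree. So they are
fibers of a family
\[
\mc S\subset\mc Y\subset\PP^e\times\PP^e\times T,
\]
with $T$ of finite type. Let $\mc Z$ be the image of $\mc Y$ in the product of the
last two factors. After shrinking $T$, both $\mc Y$ and $\mc Z$ are flat with
integral fibers, and $\mc Z_t=Z$ for a member attached to $t$. The base of a klt log
Calabi--Yau fibration is of klt type \cite[Theorem~0.2]{Amb}, so $Z$ has rational
singularities. This is an open condition in flat families \cite{Elk}, so we may
assume that every $\mc Z_t$ is normal with rational singularities.

Take a log resolution $\mc W^0\to\mc Y$ and a reduced snc divisor $\Sigma^0$
containing the exceptional locus and the preimage of $\mc S$. By
\cite[Proposition~2.36]{KM98}, there is a further log resolution $\mc W\to\mc W^0$ on
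which the crepant pullback $\Omega$ of the boundary $(1-\varepsilon)\Sigma^0$ has
positive part $\Omega^+$ with smooth support. Let $\Sigma$ be the sum of the strict
transform of $\Sigma^0$ and the reduced exceptional divisor. After shrinking $T$,
these properties hold on every fiber. Let $g:\mc W\to\mc Z$ be the induced morphism.
Let $\mc M\geq0$ be the pullback of a general hyperplane in the first $\PP^e$. It is
big over $T$, and we may assume that it contains no fiber.

For a member attached to $t$, let $\phi:\mc W_t\dashrightarrow X$ be the induced
birational map over $Z$. We claim that $\phi$ is a birational contraction. By the
choice of $S_Y$, each prime divisor of $\mc W^0_t$ outside $\Sigma^0_t$ is the strict
transform of a prime divisor of $X$ outside $S$. As $K_X+B$ is pulled back from $Z$,
the pair $(X,B)$ is crepant to a sub-pair $(\mc W^0_t,B^0)$, and so
$B^0\leq(1-\varepsilon)\Sigma^0_t$. Every divisor $P$ exceptional over $\mc W_t$
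therefore has log discrepancy
\[
a(P,X,B)\geq a(P,\mc W_t,\Omega^+_t)>1,
\]
since $\Omega_t^+$ has smooth support and coefficients less than $1$. So $P$ is not a
divisor on $X$, which proves the claim. Note that $\Sigma_t$ contains the strict
transform of $S$ and all $\phi$-exceptional divisors.

\medskip\noindent\emph{Step 2: the vertical divisors.}
Choose an effective Cartier divisor $\mc G$ on $\mc Z$ whose complement $\mc U$ is
smooth, lies in the open set of Lemma~\ref{class}, and is such that $(\mc W,\Sigma)$
is log smooth over $\mc U$. Let $\mc D_1,\dots,\mc D_q$ be the components of
$g^*\mc G$. After shrinking $T$, we may assume that $\mc U$ meets every fiber, and
that the components of $\Sigma+g^*\mc G$ restrict to distinct prime divisors on every
fiber.

Fix a member attached to $t$. Over $\mc U_t$ the morphism $g_t$ is smooth with
connected fibers, so any vertical divisor on $\mc W_t$ is there the pullback of a
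divisor on $\mc U_t$. By Lemma~\ref{class}, it is $\Q$-linearly equivalent over $Z$
to a rational combination of the $\mc D_{i,t}$. Adding a multiple of $g_t^*\mc G_t$
makes the coefficients nonnegative. Apply this to the strict transform of the divisor
$V$ in Theorem~\ref{birational}(2). Since $\phi_*\mc M_t\sim\pi_*M$, we obtain
$a_i\in\Q^{\geq0}$, depending on the member, such that
\begin{equation}\label{ample}
\phi_*\Bigl(\mc M_t+\sum a_i\mc D_{i,t}\Bigr)\sim_{\Q,Z}bA.
\end{equation}

\medskip\noindent\emph{Step 3: $X$ is an ample model.}
Let $\Gamma$ be the divisor supported on $\Sigma$ with
\[
\Gamma_t=\phi_*^{-1}B+\Bigl(1-\frac\varepsilon2\Bigr)
\sum_{P\ \phi\text{-exceptional}}P.
\]
There are only finitely many possibilities for $\Gamma$, so we fix one and consider
the members that give rise to it. The pair $(\mc W,\Gamma)$ is klt. Since $(X,B)$ is
$\varepsilon$-lc,
\begin{equation}\label{exc}
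K_{\mc W_t}+\Gamma_t=\phi^*(K_X+B)+R\sim_{\Q,Z}R,
\end{equation}
where $R\geq0$ and the components of $R$ are exactly the $\phi$-exceptional divisors.

Put $\Delta=\Gamma+s(\mc M+\sum a_i\mc D_i)$, where $s>0$ is rational and
sufficiently small, depending on the member. By \eqref{ample},
$\phi_*(K_{\mc W_t}+\Delta_t)$ is $\Q$-Cartier and ample over $Z$. By \eqref{exc},
\[
K_{\mc W_t}+\Delta_t-\phi^*\phi_*(K_{\mc W_t}+\Delta_t)
\]
is effective and $\phi$-exceptional. So $K_{\mc W_t}+\Delta_t$ and its pushforward
have the same section ring over $Z$. That is, $\phi$ is the ample model of
$K_{\mc W_t}+\Delta_t$ over $Z$.

\medskip\noindent\emph{Step 4: finitely many models.}
Fix $\theta\in\Q^{>0}$ so small that all boundaries in the polytope
\[
\mc P=\Bigl\{\Gamma+s_0\mc M+\sum_{i=1}^q s_i\mc D_i\ :\
0\leq s_0,\dots,s_q\leq\theta\Bigr\}
\]
are klt. For every member, the divisor $\Delta$ of Step~3 can be taken in $\mc P$.

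We check that every boundary in $\mc P$ has a good minimal model over $\mc Z$. By
Theorem~\ref{gmm}(3) we may work over $\mc U$, where the boundary is
$\Gamma+s_0\mc M$. Take any member and a general point $z\in\mc U_t$. By \eqref{exc},
a small $\Q$-factorialization of $f^{-1}(z)$ is a good minimal model of the fiber of
$(\mc W,\Gamma)$ over $z$. So Theorem~\ref{gmm}(2) settles the case $s_0=0$. In
particular $K_{\mc W}+\Gamma$ is pseudo-effective over $\mc U$. For $s_0>0$ the
divisor $K_{\mc W}+\Gamma+s_0\mc M$ is then big over $\mc U$, and
Theorem~\ref{gmm}(1) applies.

By Lemma~\ref{finite}, the divisors $\Delta$ of Step~3 have only finitely many ample
models $\mc W\dashrightarrow\mc X_j$ over $\mc Z$. These are log canonical models,
since $s>0$. Fix a common resolution, with maps $p:\mc W'\to\mc W$ and
$p_j:\mc W'\to\mc X_j$. For each such $\Delta$ there is an index $j$ with
\[
p^*(K_{\mc W}+\Delta)=p_j^*\mc A+\mc E,
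\]
where $\mc A$ is ample over $\mc Z$ and $\mc E\geq0$ is $p_j$-exceptional. Replace $T$
by a dense open subset over which $\mc W'$ is smooth, the $\mc X_j$ have normal
fibers, $p$ and the $p_j$ are fiberwise birational, and $p_j$-exceptional divisors
remain exceptional on every fiber. These conditions do not involve $\Delta$.
Restricting the last equation to a fiber shows that
$\mc W_t\dashrightarrow\mc X_{j,t}$ is the ample model of $K_{\mc W_t}+\Delta_t$ over
$\mc Z_t$.

By Step~3, $X\simeq\mc X_{j,t}$, compatibly with the maps from $\mc W_t$. Under this
isomorphism $S$ is a union of components of the fiber over $t$ of the fixed closed
subset $p_j(p^{-1}\Sigma)\subset\mc X_j$. Hence the couples $(X,S)$ are log bounded.
\end{proof}

\end{document}
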